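\documentclass[11pt]{amsart}

\newcommand{\cu}{\mathcal{K}}
\newcommand{\ca}{{\mathcal{K}}_0}
\newcommand{\co}{{\mathcal{K}}_{\mathrm{reg}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Centro-Affine Invariants from Linear Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stancu showed that the Taylor coefficients of the volume of a smooth
convex body moving by a centro-affine curvature flow are
centro-affine invariants with explicit integral representations. We
prove this theorem by the chain rule, with neither affine
differential geometry nor parabolic theory, and obtain one recursion
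for all the integrands. We also give a direct proof of the sharp
isoperimetric inequality for the second coefficient, including its
equality cases.
\end{abstract}

\maketitle

\section{Introduction}

Blaschke's affine surface area and Lutwak's $p$-affine surface areas
$\Omega_p$, \cite{Lutwak}, are among the basic $SL(n)$ invariants of
convex bodies. Like all the valuations characterized by Ludwig and
Reitzner \cite{LR}, they involve only two derivatives of the
boundary. On smooth bodies one can go further. Stancu and Werner
\cite{SW} constructed equiaffine invariants of higher order, and
Stancu \cite{Stancu} attached to each $p\neq 0,-n$ an infinite
sequence of centro-affine invariants $\Omega_{k,p}$ starting with
$\pm\Omega_p$. Up to sign, they are the time derivatives of the
volume along a curvature flow which, for $p=1$, is the affine normal
flow, \cite{Andrews}. The second invariant satisfies a sharp
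isoperimetric inequality, used later in \cite{Stancu2} and in the
study of the long time behavior of the flow, \cite{IS}.

The main result of \cite{Stancu}, Theorem 4.1 there, is deduced from
properties of the flow. The flow is set up along the affine normal,
so that it commutes with $SL(n)$. It is then reparametrized to a
scalar equation, which is linearized and handled by parabolic theory.
Existence of solutions defines the invariants, and uniqueness lets
one compare the evolution of a body with that of its linear images.
We are not aware of another proof.

Our observation is that all these steps can be omitted. The first
derivative of an integral functional along a path depends only on the
velocity of the path. So we may differentiate one order at a time,
and each time replace the flow by its tangent line in the space of
support functions. This line is explicit, and it commutes with
$SL(n)$ because the centro-affine curvature is the reciprocal of a
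Hessian determinant. The theorem follows by induction. The device is
the classical one of Lie series, and it is already noted in
\cite{Stancu} that the derivatives can be computed successively from
the equation. What we add is that this computation, taken as the
definition, proves the invariance too.

For the isoperimetric inequality we keep Stancu's plan of estimating
separately the two terms of $\Omega_{2,p}$. In \cite{Stancu} this
calls on mixed volumes, on Minkowski's quadratic inequality with its
equality case, on an extension of it to non-convex functions, and on
a characterization of ellipsoids. We use instead two short lemmas,
both proved in full. Their statements are classical and their methods
are borrowed. The first is the infinitesimal Brunn--Minkowski
inequality, see \cite{Colesanti}. We derive it from the Neumann
problem used by Kolesnikov and Milman \cite{KM}, replacing Reilly's
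formula by Cabr\'e's contact argument in the anisotropic form of
\cite{CRS}. The second is Deicke's theorem, which we prove by the
maximum principle, following Brickell \cite{Brickell}.

Section 2 introduces the linear deformations. Section 3 contains the
main theorem and its proof. The isoperimetric inequality, which that
proof does not use, is the subject of Section 4. All references to
statements and formulas of \cite{Stancu} are to the arXiv text of
2010.

\section{Centro-affine Curvature: Linear Deformations}

Let $n\geq2$, and let $\co$ be the class of convex bodies in $\R^n$
which have the origin as an interior point and a $C^\infty$ boundary
of positive Gauss curvature $\cu$. The support function
$h(x)=h_K(x)=\max_{y\in K}x\cdot y$ is regarded as a function on
$\R^n\setminus\{0\}$, and all derivatives are the ordinary ones of
$\R^n$.

We need the following standard facts, \cite{Schneider}. A smooth,
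positive, $1$-homogeneous function $h$ is the support function of a
body $K\in\co$ exactly when $D^2h(u)$ is positive definite on
$u^\perp$ for all $u\in\sph$. The determinant $S(u)$ of this
restriction is $1/\cu$ at the boundary point with outer normal $u$,
and $S\,du$ is the image of the surface measure of $\partial K$ under
the Gauss map $\nu$. Moreover,
\begin{equation}\label{eq:vol}
\Vol(K)=\frac1n\int_{\sph}hS\,du,\qquad
\frac{d}{ds}\Vol=\int_{\sph}\frac{\partial h}{\partial s}\,S\,du,
\end{equation}
the latter along any smooth family in $\co$. The centro-affine
curvature and the cone measure of $K$ are
$\ca=(h^{n+1}S)^{-1}$ and $d\mu_K=hS\,du$. The next identity is well
known.

\begin{lemma}\label{lem:hess}
For $K\in\co$, the matrix
$D^2(h^2/2)=hD^2h+\nabla h\otimes\nabla h$ is positive definite, and
its determinant $M=M_K$ equals $1/\ca$ on $\sph$.
\end{lemma}

\begin{proof}
At $u\in\sph$, homogeneity gives $\nabla h\cdot u=h$ and
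$(D^2h)u=0$. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of
$u^\perp$. The vectors $e_i-h^{-1}(\nabla h\cdot e_i)u$, together
with $u$, form a basis of determinant $\pm1$. In this basis the form
$D^2(h^2/2)$ is block diagonal, with blocks $hD^2h|_{u^\perp}$ and
$h^2$. Hence it is positive definite and $M=h^{n+1}S$.
\end{proof}

Fix a real number $p\neq0,-n$, and put
\begin{equation}\label{eq:phi}
\alpha=\frac{p}{n+p},\qquad
\varphi=\varphi_K=\sgn(\alpha)\,hM^{-\alpha}.
\end{equation}
The $p$-affine surface area is
$\Omega_p(K)=\int_{\sph}\ca^\alpha\,d\mu_K$. A solution of the
$p$-flow of \cite{Stancu} is a family $K(t)\in\co$ whose support
function is smooth on $\sph\times[0,T)$ and satisfies there
\begin{equation}\label{eq:flow}
\frac{\partial h}{\partial t}
=-\sgn(\alpha)\,h^{-\frac{n(p-1)}{n+p}}\,\cu^{\frac{p}{n+p}}
=-\varphi_{K(t)} .
\end{equation}

The function $\varphi_K$ is smooth and $1$-homogeneous. So, for small
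$|s|$, there is a body $K_s\in\co$ with
\[
h_{K_s}=h_K+s\varphi_K .
\]
We call $K_s$ the \emph{linear deformation} of $K$. If $A\in GL(n)$,
then $h_{AK}=h_K\circ A^T$, hence
$M_{AK}=(\det A)^2\,M_K\circ A^T$ by the chain rule. Therefore
$\varphi_{AK}=\lambda\,\varphi_K\circ A^T$ with
$\lambda=|\det A|^{-2\alpha}$, that is,
\begin{equation}\label{eq:commute}
(AK)_s=A(K_{\lambda s}).
\end{equation}

\section{Centro-affine Invariants and the Expansion of Volume}

For a multi-index $\gamma$, possibly zero, write
$h_\gamma=\partial^\gamma h$. Treating the $h_\gamma$ as independent
variables, define
\begin{equation}\label{eq:rec}
R_0=\frac{M}{n\,h^{n}},\qquad
R_{k+1}=\sum_{\gamma}\frac{\partial R_k}{\partial h_\gamma}\;
\partial^\gamma\varphi .
\end{equation}
Here $M=\det(hD^2h+\nabla h\otimes\nabla h)$, and
$\partial^\gamma\varphi$ is expanded from (\ref{eq:phi}) by the chain
rule. Since $\varphi$ is of second order in $h$, each $R_k$ is a
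smooth function of the finitely many variables $h_\gamma$,
$|\gamma|\leq 2k+2$, on the open set $\{h>0,\ M>0\}$. It depends only
on $k$, $n$ and $p$.

The following is Theorem 4.1 of \cite{Stancu}, with the integrands
and the remainder written out.

\begin{theorem}\label{thm:main}
Let $p\neq0,-n$. For $K\in\co$ and $k\geq0$, set
\[
\Omega_{k,p}(K)=\int_{\sph}R_k[h_K]\,du .
\]
Then each $\Omega_{k,p}$ is a centro-affine invariant. More
precisely,
\begin{equation}\label{eq:inv}
\Omega_{k,p}(AK)=|\det A|^{1-2k\alpha}\,\Omega_{k,p}(K)
\qquad\text{for all }A\in GL(n).
\end{equation}
If $K(t)$, $0\le t<T$, is any solution of (\ref{eq:flow}) with
$K(0)=K$, then
\begin{equation}\label{eq:der}
(-1)^k\frac{d^k}{dt^k}\Vol(K(t))=\Omega_{k,p}(K(t))
\end{equation}
for all $k$ and $t$. Thus the volume has the Taylor expansion
\begin{equation}\label{eq:taylor}
\Vol(K(t))=\Vol(K)-t\,\Omega_{1,p}(K)+\frac{t^2}{2}\,\Omega_{2,p}(K)
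-\frac{t^3}{3!}\,\Omega_{3,p}(K)+\cdots,
\end{equation}
in which the remainder after $m$ terms is
$(-t)^m\,\Omega_{m,p}(K(\tau))/m!$ for some $\tau\in[0,t]$.
\end{theorem}

\begin{proof}
By (\ref{eq:vol}) and Lemma \ref{lem:hess}, $\Omega_{0,p}=\Vol$.
Along any smooth family in $\co$ whose support function has velocity
$\dot h$, the derivative of $\Omega_{k,p}$ is
\[
\int_{\sph}\sum_\gamma\frac{\partial R_k}{\partial h_\gamma}\;
\partial^\gamma\dot h\;du .
\]
The linear deformation has $\dot h=\varphi$ at $s=0$, and a solution
of the flow has $\dot h=-\varphi$ at all times. By homogeneity, both
identities hold on all of $\R^n\setminus\{0\}$. So (\ref{eq:rec})
gives
\begin{equation}\label{eq:two}
\frac{d}{ds}\Big|_{s=0}\Omega_{k,p}(K_s)=\Omega_{k+1,p}(K),\qquad
\frac{d}{dt}\,\Omega_{k,p}(K(t))=-\Omega_{k+1,p}(K(t)).
\end{equation}
The second identity yields (\ref{eq:der}), and Taylor's formula then
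yields (\ref{eq:taylor}).

Relation (\ref{eq:inv}) is clear for $k=0$. If it holds for some $k$
and all bodies in $\co$, then the first identity in (\ref{eq:two})
and (\ref{eq:commute}) give
\[
\Omega_{k+1,p}(AK)
=\frac{d}{ds}\Big|_{s=0}\Omega_{k,p}\big(A(K_{\lambda s})\big)
=\lambda\,|\det A|^{1-2k\alpha}\,\Omega_{k+1,p}(K),
\]
which is (\ref{eq:inv}) for $k+1$.
\end{proof}

\begin{remark}
The dots in (\ref{eq:taylor}) stand for Taylor's formula to every
order. This is also what the argument of \cite{Stancu} gives, and we
make no claim on the convergence of the infinite series. Short time
existence for (\ref{eq:flow}) is a separate result of \cite{Stancu}.
We used neither existence nor uniqueness.
\end{remark}

Let us compute the first two invariants from (\ref{eq:two}). By
(\ref{eq:vol}),
\[
\Omega_{1,p}(K)=\int_{\sph}\varphi S\,du
=\sgn(\alpha)\int_{\sph}\big(h^{1-p}S\big)^{\frac{n}{n+p}}du
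=\sgn(\alpha)\,\Omega_p(K),
\]
the two integrands being equal pointwise. Along $K_s$, the derivative
of $S$ at $s=0$ is $\dot S=S\tr\big((D^2h)^{-1}D^2\varphi\big)$, with
both Hessians restricted to $u^\perp$. The logarithmic derivative of
$h^{1-p}S$ is $\dot S/S-(p-1)\varphi/h$. Hence
\begin{equation}\label{eq:O2}
\Omega_{2,p}(K)=\frac{n}{n+p}\left(\int_{\sph}\varphi\,\dot S\,du
-(p-1)\int_{\sph}\ca^{2\alpha}\,d\mu_K\right).
\end{equation}

\begin{remark}\label{rem:sign}
As in the statement of \cite[Theorem 4.1]{Stancu}, our $\Omega_{2,p}$
is the second derivative of the volume. The integral displayed for it
in the proof there is the negative of (\ref{eq:O2}), and
\cite[Proposition 4.1]{Stancu} estimates that integral. This explains
the minus sign in (\ref{eq:iso}) below. As a check, for $p>0$ the
unit ball $B$ evolves with volume
$(1-2n\alpha t)^{1/(2\alpha)}\Vol(B)$. The second derivative at $0$
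is $n^2\frac{n-p}{n+p}\Vol(B)$, in agreement with (\ref{eq:O2}).
\end{remark}

\section{A Sharp Inequality for the Second Invariant}

\begin{proposition}[Isoperimetric Inequality]\label{prop:iso}
If $p\geq1$ and $K\in\co$, then
\begin{equation}\label{eq:iso}
-\Omega_{2,p}(K)\geq\frac{p-n}{n+p}\,\frac{\Omega_p^2(K)}{\Vol(K)} .
\end{equation}
For $p>1$, equality holds exactly for the ellipsoids centered at the
origin. For $p=1$, it holds exactly for the ellipsoids in $\co$.
\end{proposition}

The proof rests on two lemmas, each of which uses one textbook fact
on linear elliptic equations. First, on a smooth, bounded, connected
domain $U$, the problem $\Delta\psi=f$, $\partial_\nu\psi=g$, with
data smooth up to the boundary, has a solution in
$C^\infty(\overline U)$ provided that $\int_Uf=\int_{\partial U}g$,
\cite[Chapter 5, \S7]{Taylor}. Second, let $(a^{ij})$ be continuous
and positive definite on a connected open set. Then a $C^2$ function
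$f$ with $\sum a^{ij}f_{ij}\geq0$ which attains its maximum in this
set is constant, \cite[Theorem 3.5]{GT}.

\begin{lemma}\label{lem:BM}
Let $K\in\co$, let $\varphi$ be any smooth function on $\sph$, and
let $v(s)$ be the volume of the body with support function
$h+s\varphi$, for small $|s|$. Then
\[
v''(0)\leq\frac{n-1}{n}\,\frac{v'(0)^2}{v(0)} .
\]
If equality holds, then $\varphi(u)=c\,h(u)+a\cdot u$ for some
$a\in\R^n$, where $c=v'(0)/(n\,v(0))$.
\end{lemma}

\begin{proof}
By (\ref{eq:vol}), $\int_{\partial K}\varphi(\nu)=v'(0)=nc\Vol(K)$.
So there is $\psi\in C^\infty(K)$ with $\Delta\psi=nc$ in $K$ and
$\partial_\nu\psi=\varphi(\nu)$ on $\partial K$.

Let $y$ be an interior point of the body with support function
$h+s\varphi$. On $\partial K$, the function
$x\mapsto|x|^2/2+s\psi(x)-x\cdot y$ has outer normal derivative
$h(\nu)+s\varphi(\nu)-y\cdot\nu>0$. Its minimum over $K$ is therefore
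attained at an interior point $x$, and there $y=x+s\nabla\psi(x)$.
Thus the image of $K$ under $x\mapsto x+s\nabla\psi(x)$ contains all
such $y$. For small $|s|$ this map has positive Jacobian, so
\[
v(s)\leq\int_K\det(I+sD^2\psi)\,dx .
\]
The difference of the two sides has a local minimum at $s=0$, where
it vanishes. Comparing second derivatives, and writing $|\cdot|$ for
the Hilbert--Schmidt norm, we get
\begin{align*}
v''(0)&\leq\int_K\big((\Delta\psi)^2-|D^2\psi|^2\big)\,dx\\
&=n(n-1)c^2\Vol(K)-\int_K|D^2\psi-cI|^2\,dx .
\end{align*}
This proves the inequality. Equality forces $D^2\psi=cI$, hence
$\nabla\psi(x)=cx+a$, and the boundary condition becomes
$\varphi(\nu)=c\,h(\nu)+a\cdot\nu$.
\end{proof}

\begin{lemma}\label{lem:ell}
If $K\in\co$ and $\ca$ is constant, then $K$ is an ellipsoid centered
at the origin.
\end{lemma}

\begin{proof}
Let $w=h^2/2$ and $G=D^2w$. By Lemma \ref{lem:hess}, $G$ is positive
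definite with constant determinant. Differentiating $\log\det G$
twice in a fixed direction $e$ gives
\[
\tr\big(G^{-1}D^2w_{ee}\big)=\big|G^{-1/2}G_e\,G^{-1/2}\big|^2\geq0 .
\]
Being $0$-homogeneous, $w_{ee}$ attains its maximum on the connected
set $\R^n\setminus\{0\}$, so it is constant. As $e$ is arbitrary, $G$
is constant, and $h(x)^2=x\cdot Gx$ by Euler's identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $v(s)=\Vol(K_s)$. By (\ref{eq:vol}),
$v'(s)=\int\varphi_K\,S_{K_s}\,du$, so $v'(0)=\Omega_p(K)$ and
$v''(0)=\int\varphi\dot S\,du$. The measure $\mu_K$ has total mass
$n\Vol(K)$. Lemma \ref{lem:BM} and the Cauchy--Schwarz inequality
give, respectively,
\begin{equation}\label{eq:pair}
\int_{\sph}\varphi\,\dot S\,du\leq
\frac{n-1}{n}\,\frac{\Omega_p^2(K)}{\Vol(K)},\qquad
\int_{\sph}\ca^{2\alpha}\,d\mu_K\geq
\frac1n\,\frac{\Omega_p^2(K)}{\Vol(K)} .
\end{equation}
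Substituting in (\ref{eq:O2}), we obtain (\ref{eq:iso}).

Suppose that equality holds. If $p>1$, the second inequality in
(\ref{eq:pair}) is an equality, so $\ca$ is constant and Lemma
\ref{lem:ell} applies. If $p=1$, the first one is an equality, so
\[
\cu^{\frac1{n+1}}=\varphi=c\,h+a\cdot u,\qquad c>0 .
\]
The translate $K+a/c$ has the positive support function $\varphi/c$
and the same Gauss curvature as $K$. It therefore belongs to $\co$
and has centro-affine curvature $c^{n+1}$. By Lemma \ref{lem:ell}, it
is an ellipsoid.

Conversely, for a centered ellipsoid $h^2$ is a quadratic form. Then
$\ca$ is constant, $\varphi=ch$ and $v(s)=(1+cs)^n\Vol(K)$, so both
inequalities in (\ref{eq:pair}) are equalities. When $p=1$, the
functions $\varphi$, $S$ and $\dot S$ are unchanged by translations,
and hence so are both sides of (\ref{eq:iso}).
\end{proof}

\begin{remark}
The hypothesis $p\geq1$ cannot be weakened. In particular,
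(\ref{eq:iso}) does not extend to the negative range proposed in
\cite[Corollary 4.2]{Stancu}. Indeed, for any $p\neq0,-n$, the left
side of (\ref{eq:iso}) minus the right side is
$\frac{n}{n+p}\big(Q_1+(p-1)Q_2\big)$, where $Q_1,Q_2\geq0$ are the
deficits in the two inequalities (\ref{eq:pair}). For fixed $K$,
these are quadratic forms in $\varphi$. They do not change when a
multiple of $h$ is added to $\varphi$, since $Q_1$ is proportional to
$(v^{1/n})''(0)$ and $Q_2$ to the variance of $\varphi/h$.

Now take $h=1+\varepsilon Y$ on $\sph$, where $Y$ is a spherical
harmonic of degree $j\neq0,2$ with $\int Y^2du=1$, and put
$\ell=j(j+n-2)$. Then $S=1+\varepsilon(n-1-\ell)Y+O(\varepsilon^2)$,
and so, in $C^2(\sph)$,
\[
\sgn(\alpha)\,\varphi-h=\varepsilon bY+O(\varepsilon^2),\qquad
b=\alpha(\ell-2n)\neq0 .
\]
Up to $O(\varepsilon^3)$, we get $Q_1=\varepsilon^2b^2(\ell-n+1)$ and
$Q_2=\varepsilon^2b^2$. The difference of the two sides of
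(\ref{eq:iso}) is thus
\[
\frac{n\,b^2}{n+p}\,(\ell+p-n)\,\varepsilon^2+O(\varepsilon^3).
\]
If $p<1$, the leading coefficient has opposite signs for $j=1$ and
for large $j$. Hence neither (\ref{eq:iso}) nor its reverse holds on
all of $\co$.
\end{remark}

\end{document}
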